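\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{\large\textbf{PERFECT MATCHING INDEX\\
VS.\\ GIRTH AND BOTTLENECKS OF A CUBIC GRAPH}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berge conjectured that five perfect matchings suffice to cover the
edges of any bridgeless cubic graph. All known graphs that need more
than four have small cycle-separating edge-cuts. We prove that a
bottleneck of some kind is unavoidable. For every $\alpha>1$ there is
an integer $g$ with the following property: if a cubic graph has girth
at least $g$, and every set $X$ of at most half of its vertices is
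left by at least $(\log_2|X|)^\alpha$ edges, then its edges can be
covered with four perfect matchings. One of the four can be prescribed
arbitrarily. As a consequence, every vertex-transitive cubic graph of
sufficiently large girth has perfect matching index at most $4$, and
hence satisfies Berge's conjecture.
\end{abstract}

\section{Introduction}

Coverings of cubic graphs with perfect matchings lie behind several
old problems of graph theory. The least size $\pi(G)$ of such a
covering, the \emph{perfect matching index} of $G$, equals $3$ exactly
when $G$ is $3$-edge-colourable, and Berge's conjecture asserts that
$\pi(G)\le5$ whenever $G$ is bridgeless. An important dividing line
runs between $4$ and $5$. A graph with $\pi\le4$ satisfies the
Fan--Raspaud conjecture, has a $5$-cycle double cover, and has a cycle
cover of the least conceivable length $\frac43|E(G)|$,
see~\cite{HLZ,St}.

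It is not understood what forces a graph to have $\pi\ge5$.
Recognising the graphs with $\pi\le4$ is NP-complete \cite{EM}, and
several infinite families of nontrivial snarks with $\pi\ge5$ are
known \cite{AKLM,EM,MS1}. The circular flow number does not provide an
explanation: M\'a\v cajov\'a and \v Skoviera \cite{MS2} found snarks
with $\pi\ge5$ whose circular flow number is smaller than $5$. Apart
from the Petersen graph, however, all known examples have a
cycle-separating cut of at most four edges, and H\"agglund \cite{H}
asked whether this is always so. In the opposite direction, even the
bound $\pi\le5$ has been established only for graphs with a special
structure. These include graphs with a circuit missing one vertex or
with a $2$-factor consisting of two circuits \cite{Sun}, graphs of
colouring defect $3$ \cite{KMNS}, and claw-free graphs~\cite{ZW}.

In this paper we show that a cubic graph with $\pi\ge5$ must contain a
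short circuit or a very narrow bottleneck. To be precise, for each
$\alpha>1$ it has either a circuit of length bounded in terms of
$\alpha$, or a set $X$ of at most half of its vertices which is left
by fewer than $(\log_2|X|)^\alpha$ edges (Theorem~\ref{thm:main}). For
comparison, in an expander the number of edges leaving $X$ is linear
in $|X|$. Our condition is weak enough to give $\pi\le4$ for all
vertex-transitive cubic graphs of large girth (Theorem~\ref{thm:vt}),
and in particular for Cayley graphs of large girth on arbitrary finite
groups. The earlier results \cite{ALZ,P} on such graphs give
$3$-edge-colourings, but they require the group to be solvable. We do
not succeed in replacing $(\log_2|X|)^\alpha$ with a constant, and
H\"agglund's question remains open.

The proof covers an arbitrary $2$-factor with three perfect matchings.
We cut the $2$-factor into long paths. On each path two of the three
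matchings, chosen at random, are made to alternate, while the third
may be left undecided. We then show that the undecided parts inherit a
fair share of every edge-cut, which allows each matching to be
completed by Edmonds' theorem. The application of Edmonds' theorem to
covering problems is well established, see for instance \cite{KKN}.
The required control over all cuts is obtained in
Section~\ref{sec:sampling} from Karger's method of counting and
sampling cuts \cite{K,KS}, combined with the Lov\'asz Local Lemma.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, cubic graphs are simple, and $\log$ denotes the
binary logarithm. For a set $X$ of vertices, $\partial X$ is the set
of edges with exactly one end in $X$. A cubic graph $G$ is
\emph{$\alpha$-thick} if
$$|\partial X|\ge(\log|X|)^\alpha\qquad
\text{whenever } 0<|X|\le|V(G)|/2 .$$
The condition weakens as $\alpha$ decreases, so we fix
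$\alpha\in(1,2]$ for the whole paper and put $\beta=(1+\alpha)/2$. The
letters $c$ and $C$ denote positive constants which may change from
line to line. They depend only on $\alpha$, and so do the constants
hidden in the $O$-notation.

A \emph{weighted graph} has a positive weight $w_e$ on each edge $e$.
An \emph{arc} is an edge with a chosen direction. For a real function
$f$ on the vertices we put
$$\|f\|=\sum_{uv\in E}w_{uv}|f(u)-f(v)| .$$
In terms of the \emph{level sets} $X_t=\{v: f(v)>t\}$ we have
\begin{equation}\label{eq:level}
(f(x)-f(y))^+=\int \mathbf 1[x\in X_t,\ y\notin X_t]\,dt
\quad\text{and}\quad \|f\|=\int w(\partial X_t)\,dt ,
\end{equation}
where $r^+=\max\{r,0\}$.

By a \emph{bond} of a connected graph $H$ we mean a nonempty proper
set of vertices such that both the set and its complement induce
connected subgraphs. For every set $X$ of vertices, the set of arcs
leaving $X$ is a disjoint union of sets of arcs leaving bonds. Indeed,
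take the bonds $V(H)-V(B)$, where $A$ runs through the components of
$H[X]$ and $B$ through the components of $H-V(A)$.

A \emph{fractional perfect matching} is a nonnegative function $\phi$
on the edges whose values sum to $1$ at every vertex. We need two
classical theorems.

\begin{theorem}[Edmonds \cite{Ed}]\label{thm:edmonds}
A fractional perfect matching $\phi$ such that $\phi(\partial S)\ge1$
for every set $S$ of an odd number of vertices is a convex combination
of perfect matchings. In particular, some perfect matching contains
all edges $e$ with $\phi(e)=1$.
\end{theorem}

\begin{theorem}[Gale \cite{G}]\label{thm:gale}
Let $b$ be a real function on the vertices of a weighted graph such
that $\sum_u b(u)f(u)\le\delta\|f\|$ for every $f$. Then there is a
real flow with net outflow $b(u)$ at each vertex $u$ which carries at
most $\delta w_e$ through each edge $e$.
\end{theorem}

From probability theory we use the Chernoff--Hoeffding bounds and
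McDiarmid's inequality \cite{McD}. The latter states that if $Y$ is a
function of independent variables, and a change of the $j$-th variable
changes $Y$ by at most $c_j$, then
$\Prob(|Y-\E Y|\ge t)\le2\exp(-2t^2/\sum c_j^2)$. We also use the
Local Lemma in the following form.

\begin{proposition}\label{prop:lll}
Consider finitely many events, each event $A$ being determined by a
nonempty set $Z(A)$ of variables from a family of independent random
variables. Let $0<\tau\le1$. If every variable $z$ satisfies
$$\sum_{A:\ z\in Z(A)}\Prob(A)\,e^{\tau|Z(A)|}\le\tau/2 ,$$
then with positive probability none of the events occurs.
\end{proposition}

\begin{proof}
Put $p_A=\Prob(A)e^{\tau|Z(A)|}\le\frac12$. The product of the numbers
$1-p_B$ over all $B$ sharing a variable with $A$ is at least
$\exp(-2\sum p_B)\ge e^{-\tau|Z(A)|}$. Hence the general Local Lemma
\cite[Lemma~5.1.1]{AS} applies.
\end{proof}

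\section{Sampling edge-cuts}\label{sec:sampling}

We begin by showing that a graph without bottlenecks has few light
bonds. The argument is a version of random contraction \cite{KS}.
Bounds of this kind are important in percolation theory \cite{EST}. In
particular, Hartarsky, Severo and Teixeira \cite{HST} have recently
used a contraction process under a closely related isoperimetric
hypothesis. We prove the exact form that we need.

\begin{proposition}\label{prop:bonds}
Let $H$ be a connected weighted multigraph with all weights at least
$\omega$, and let $\lambda\ge3\omega$. Assume that
$w(\partial Y)\ge\lambda(\log 2|Y|)^\beta$ whenever
$0<|Y|\le|V(H)|/256$. Then for any two vertices $x$ and $y$, the
number of bonds $X$ with $x\in X$, $y\notin X$, and
$w(\partial X)\le r$ is at most
$$2^{256}\exp\bigl(Cr\ln(\lambda/\omega)/\lambda\bigr).$$
\end{proposition}

\begin{proof}
Start with the partition of $V(H)$ into singletons. The two parts
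containing $x$ and $y$ are called roots. As long as some non-root part
has at most $|V(H)|/256$ vertices, let a smallest non-root part $Y$
\emph{move}: choose an edge of $\partial Y$ with probability
proportional to its weight, and merge the two parts that it joins. In
the end fewer than $256$ non-root parts remain. Merge each of them
with a random root, and output the root containing~$x$.

Fix a bond $X$ as in the statement, and suppose that no edge of
$\partial X$ has been chosen before $Y$ moves. Put $d=w(\partial Y)$
and $t=w(\partial Y\cap\partial X)$. The side of the bond containing
$Y$ is connected and also contains a root, so $d-t\ge\omega$. By
treating the cases $t\le d/2$ and $t>d/2$ separately, we see that the
move avoids $\partial X$ with probability
$$1-t/d\ge\exp\bigl(-2t\ln(d/\omega)/d\bigr).$$
If $2^j\le|Y|<2^{j+1}$, then $d\ge\lambda_j=\lambda(j+1)^\beta$, and
hence $\ln(d/\omega)/d\le\ln(\lambda_j/\omega)/\lambda_j$. A moving
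part either joins a root or at least doubles its size. The moving
parts with a given $j$ are therefore disjoint, and their values of $t$
sum to at most $2r$. Consequently, the output is $X$ with probability
at least
$$2^{-256}\exp\Bigl(-4r\sum_{j\ge0}
\ln(\lambda_j/\omega)/\lambda_j\Bigr).$$
Since $\beta>1$, the sum is at most $C\ln(\lambda/\omega)/\lambda$,
and the result follows.
\end{proof}

Next we describe the graphs to which sampling will be applied. Let
$\ell$ be a large integer. Consider a simple weighted graph $J$ whose
vertices are called \emph{nodes} and whose edges are of two kinds:
\emph{links}, of weight $1$, and \emph{chords}, of weight $1/\ell$.
Each node is incident with two links and with at least $2\ell$ and at
most $4\ell$ chords. Let $N(u)$ be the set of nodes joined to $u$ by a
chord.

Suppose further that a family of independent random variables is
given, and that each node $u$ is assigned a set $Z(u)$ of three of
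them. Every variable is assigned to at most $64$ nodes. Nodes $u$ and
$v$, distinct or not, are \emph{related} if
$Z(u)\cap Z(v)\ne\emptyset$. We call $J$ an \emph{$\ell$-frame} if the
following conditions hold.
\begin{itemize}
\item[(F1)] $w(\partial X)\ge\min\{|X|,\ \ell(\log2|X|)^\beta\}$
 whenever $0<|X|\le|V(J)|/8$.
\item[(F2)] $w(\partial X)\ge\min\{|X|,\ |V(J)-X|,\ \ell\}$ for every
 $X$.
\item[(F3)] If $x\in N(u)$, then $x$ is related neither to $u$ nor to
 any neighbour of $u$ different from $x$.
\end{itemize}

For a function $f$ on the nodes of an $\ell$-frame put
$$d_f(u,v)=\frac1{\ell^2}\sum_{x\in N(u)}\sum_{y\in N(v)}
|f(x)-f(y)| .$$
The triangle inequality along $x,u,v,y$, together with the fact that
the total weight at a node is at most $6$, gives
\begin{equation}\label{eq:smooth}
\sum_{uv\in E(J)}w_{uv}\,d_f(u,v)\le C\|f\| .
\end{equation}
Moreover, any two nodes $u$ and $v$, however distant, satisfy
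\begin{equation}\label{eq:pair}
d_f(u,v)\le32\|f\|/\ell .
\end{equation}
By (\ref{eq:level}), it is enough to check this for the indicator of a
set. If the smaller of the set and its complement has $s$ nodes, then
at most $32\ell\min\{s,\ell\}$ pairs $(x,y)$ are separated, and
(\ref{eq:pair}) follows from (F2).

A \emph{test} consists of a random number $\eta_x\in[0,1]$ for each
node $x$, determined by $Z(x)$, and a random number
$\zeta_{uv}\in[-1,1]$ of mean zero for each arc $(u,v)$, determined by
$Z(u)\cup Z(v)$. Its value on a function $f$ is
$$T(f)=\frac1{\ell^2}\sum_{(u,v)}w_{uv}\zeta_{uv}
\sum_{x\in N(u)}\sum_{y\in N(v)}\eta_x\eta_y\,(f(x)-f(y))^+ .$$
The purpose of this section is to make a test small on all functions
at once.

\begin{theorem}\label{thm:sampling}
For every $\varepsilon>0$ the following holds when $\ell$ is
sufficiently large. Let six tests on an $\ell$-frame be given. For
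each node $u$, let $B_u$ be an event of probability at most
$\exp(-\ell^{1/4})$ determined by the variables assigned to the nodes
of $N(u)$. Then, with positive probability, no $B_u$ occurs and each
of the six tests satisfies $|T(f)|\le\varepsilon\|f\|$ for every~$f$.
\end{theorem}

\begin{proof}
The bonds of $J$ are too numerous to be handled directly. We shall
therefore view them through sparse sets of nodes, in the spirit of
fingerprint arguments (compare~\cite{DLRSV}).

\medskip\noindent\emph{Step 1: sparse sets.} A \emph{walk} is a
quadruple $(x,u,v,y)$ where $(u,v)$ is an arc, $x\in N(u)$,
$y\in N(v)$, and $x\ne y$. Its ends are $x$ and $y$. Each node lies on
$O(\ell^3)$ walks. A walk is \emph{proper} if $x\ne v$ and $y\ne u$.
By (F3), neither end of a proper walk is related to $u$ or $v$. A set
$W$ of nodes \emph{serves} a proper walk if $x,y\in W$ and no node of
$W$ is related to $u$ or $v$.

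There is a list $\mathcal W$ of $\ell^2$ sets of nodes such that
\begin{itemize}
\item[(a)] $\sqrt\ell\le|N(u)\cap W|\le8\sqrt\ell$ for each node $u$
 and each $W\in\mathcal W$;
\item[(b)] every proper walk is served by at least $\ell/2$ members of
 $\mathcal W$, and every walk has both ends in at most $2\ell$
 members.
\end{itemize}
To see this, put each node into each set independently with
probability $\ell^{-1/2}$. A set serves a given proper walk with
probability at least $\ell^{-1}(1-\ell^{-1/2})^{384}$. By Chernoff's
bound, each requirement fails with probability at most
$\exp(-c\sqrt\ell)$. Each requirement involves $O(\ell^2)$ choices and
each choice occurs in $O(\ell^3)$ requirements, so
Proposition~\ref{prop:lll} applies with $\tau=\ell^{-3}$. From now on
$\mathcal W$ is fixed.

\medskip\noindent\emph{Step 2: auxiliary graphs.} For
$W\in\mathcal W$, let $J_W$ be the multigraph on $W$ which has an edge
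$xy$ of weight $w_{uv}/\ell$ for every walk $(x,u,v,y)$ with both ends
in $W$. All weights are at least $\ell^{-2}$. By (a), the edges whose
walks have a given node in the role of $u$ or $v$ have total weight
$O(1)$. Let $w_W(Y)$ denote the weight of the cut of $J_W$ determined
by a nonempty proper subset $Y$ of $W$. We claim that
\begin{equation}\label{eq:aux}
w_W(Y)\ge\sqrt\ell/8,\qquad\text{and}\qquad
w_W(Y)\ge c\sqrt\ell\,(\log2|Y|)^\beta\ \text{ if }|Y|\le|W|/256 .
\end{equation}

Put $a_u=|N(u)\cap Y|/|N(u)\cap W|$, $\hat Y=\{u: a_u\ge\frac12\}$,
and $\mu=\sum_u\min\{a_u,1-a_u\}$. By (a),
$$w_W(Y)\ge\sum_{(u,v)}w_{uv}\bigl(a_u(1-a_v)+a_v(1-a_u)\bigr).$$
The expression in the large brackets is at least $\min\{a_u,1-a_u\}$,
and it is at least $\frac12$ when $uv\in\partial\hat Y$. Hence
$w_W(Y)\ge\max\{\mu,\,w(\partial\hat Y)\}$. Condition (a) also gives
$$|Y|\sqrt\ell/4\le\sum_u a_u\le4|Y|\sqrt\ell ,$$
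and the same count for $Y=W$ gives $|V(J)|\ge|W|\sqrt\ell/4$.

Now $|\hat Y|\ge\sum a_u-\mu$ and
$|V(J)-\hat Y|\ge\sum(1-a_u)-\mu$. So either $\mu\ge\sqrt\ell/8$, or
both $\hat Y$ and its complement have at least $\sqrt\ell/8$ nodes.
The first part of (\ref{eq:aux}) thus follows from (F2). If
$|Y|\le|W|/256$, then $|\hat Y|\le2\sum a_u\le|V(J)|/8$. Since one of
$\mu$ and $|\hat Y|$ is at least $|Y|\sqrt\ell/8$, the second part
follows from (F1).

\medskip\noindent\emph{Step 3: the Local Lemma.} For each test and
each $Y\subseteq W$ define
$$T_W(Y)=\sum\frac{w_{uv}}{s(x,u,v,y)}\,\eta_x\zeta_{uv}\eta_y .$$
Here the sum runs over the walks served by $W$ with $x\in Y$ and
$y\in W-Y$, and $s(x,u,v,y)\ge\ell/2$ is the number of members of
$\mathcal W$ serving the walk. Fix a small $\delta>0$. For each bond
$Y$ of $J_W$, declare the event $|T_W(Y)|>\delta w_W(Y)$ to be bad.

Put $r=w_W(Y)$ and condition on all variables assigned to the nodes of
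$W$. This fixes the numbers $\eta_x$ and $\eta_y$ in the sum. By the
definition of serving, it does not affect the numbers $\zeta_{uv}$, so
the conditional mean of $T_W(Y)$ is zero. A change of a remaining
variable $z$ alters $T_W(Y)$ by at most $4t_z$, where $t_z$ is the
weight of those edges of the cut whose walks have
$z\in Z(u)\cup Z(v)$. We have $t_z\le C$ and $\sum t_z\le6r$. By
McDiarmid's inequality, the bad event has probability at most
$2\exp(-c\delta^2r)$. It is determined by the at most $12r\ell^2$
variables assigned to the nodes on the walks of the cut.

A bad event involving a given variable can be specified by choosing a
test, a set $W$, one of $O(\ell^3)$ walks, and a bond of $J_W$
separating the ends of this walk. We count these bonds by
Proposition~\ref{prop:bonds}, which applies with
$\lambda=c\sqrt\ell$ and $\omega=\ell^{-2}$ by (\ref{eq:aux}), and we
group them according to $j=\lceil r\rceil$. With $\tau=\ell^{-3}$, the
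contribution of the bad events to the sum in
Proposition~\ref{prop:lll} is at most
$$C\ell^5\sum_{j\ge\sqrt\ell/8}
\exp\bigl(Cj\ell^{-1/2}\ln\ell+12j/\ell-c\delta^2(j-1)\bigr).$$
The events $B_u$ contribute at most $C\ell\exp(-\ell^{1/4})$. For
large $\ell$ the total is less than $\tau/2$. Hence, with positive
probability, no bad event and no $B_u$ occurs.

\medskip\noindent\emph{Step 4: return to $J$.} Take such an outcome.
Decomposition into bonds shows that $|T_W(Y)|\le\delta w_W(Y)$ for
every $Y\subseteq W$. Let $f$ be the indicator of a set $X$ of nodes.
The proper walks contribute exactly
$\ell^{-2}\sum_{W\in\mathcal W}T_W(X\cap W)$ to $T(f)$. By (b) and
(\ref{eq:smooth}),
$$\ell^{-2}\sum_{W\in\mathcal W}w_W(X\cap W)\le
2\sum_{(u,v)}w_{uv}\,d_f(u,v)\le C\|f\| .$$
In an improper walk, $uv$ is a chord and the two ends are joined by a
chord. Each chord of $\partial X$ arises in this way from $O(\ell)$
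walks, and each of them contributes at most $\ell^{-3}$ in absolute
value. Altogether
$|T(f)|\le C(\delta+1/\ell)\|f\|\le\varepsilon\|f\|$ for small
$\delta$ and large $\ell$. By (\ref{eq:level}), this inequality
extends to all functions.
\end{proof}

\section{Covering a $2$-factor with three perfect matchings}
\label{sec:cover}

Throughout this section $G$ is an $\alpha$-thick cubic graph of order
$n$ and girth at least $g$, $P$ is a perfect matching of $G$, and $F$
is the complementary $2$-factor. The number $g$ is always chosen last,
and it is large in terms of all other parameters.

Divide every circuit of $F$ into vertex-disjoint paths with at least
$2\ell$ and at most $4\ell$ vertices, called \emph{segments}. The two
colour classes of a segment are its \emph{sides}; each has between
$\ell$ and $2\ell$ vertices. The edges of $F$ between segments are
\emph{links}, and the edges of $P$ are \emph{chords}. Choose some
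links as \emph{anchors}, so that they divide each circuit into
\emph{stretches} of at least $8$ and at most $16$ segments. We shall
use one random variable for each anchor and one for each stretch. A
segment is assigned the variables of its stretch and of the two
anchors bounding that stretch.

Let $G'$ be either $G$ or its bipartite double cover. In the latter
case all the notions above are lifted to $G'$, both lifts of a segment
being assigned the same variables. Let $J(G')$ be the graph obtained
from $G'$ by contracting every segment, with weight $1$ on links and
$1/\ell$ on chords.

\begin{proposition}\label{prop:frame}
Let $\ell\ge2$ and let $g$ be sufficiently large. Then $J(G)$ is an
$\ell$-frame. If $G$ cannot be made bipartite by deleting at most
$\ell^2+6\cdot2^{\ell^2}$ edges, then $J(G')$ is an $\ell$-frame for
the double cover $G'$ as well.
\end{proposition}

\begin{proof}
In both cases the graph $J=J(G')$ has girth at least
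$\gamma=g/(4\ell)$. Related nodes project to nodes of $J(G)$ joined by
at most $31$ links. A failure of (F3) would thus produce a circuit of
length at most $33$ in $J(G)$.

A set $X$ of fewer than $\gamma$ nodes induces a forest, so
$w(\partial X)\ge(2\ell-2)|X|/\ell\ge|X|$. Now let
$\gamma\le|X|\le|V(J)|/2$, and let $S\subseteq V(G')$ be the union of
the corresponding segments. If $G'=G$, then $S$ and its complement
both have at least $2|X|$ vertices. If $G'$ is the double cover and
$|X|\le|V(J)|/8$, then the projection of $S$ has between $2|X|$ and
$n/2$ vertices, and each edge leaving it lifts to an edge leaving $S$.
In either case
$$w(\partial X)\ge(\log2|X|)^\alpha/\ell\ge\ell(\log2|X|)^\beta .$$

It remains to verify (F2) in the double cover when
$|V(J)|/8<|X|\le|V(J)|/2$. Then $S$ and its complement both have at
least $n/8$ vertices. Suppose that $w(\partial X)<\ell$, so that
$|\partial S|<\ell^2$. Let $V_j$ be the set of vertices of $G$ with
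exactly $j$ lifts in $S$. Every edge of $\partial V_j$ has a lift in
$\partial S$. By thickness, two of the sets $V_0,V_1,V_2$ have at most
$2^{\ell^2}$ vertices each, and since $n\ge g$ is large, these are
$V_0$ and $V_2$. Colour each vertex of $V_1$ according to which of its
lifts lies in $S$. A monochromatic edge has a lift in $\partial S$.
Deleting these edges and those incident with $V_0\cup V_2$ makes $G$
bipartite, contrary to the assumption.
\end{proof}

We say that $G$ is \emph{$(K,\ell)$-admissible} if one of the
following holds:
\begin{itemize}
\item $G$ has a colouring $\chi\colon V(G)\to\{-1,1\}$ with at most
 $K$ monochromatic edges. In this case we put $G'=G$.
\item The double cover $G'$ yields an $\ell$-frame. In this case
 $\chi$ is a proper colouring of $G'$ with $-1$ and $1$.
\end{itemize}
For an admissible graph we fix one of these alternatives and write
$J=J(G')$.

\medskip\noindent\textbf{Construction.} We define three random
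functions $\phi_0$, $\phi_1$, and $\phi_2$ on $E(G)$, which will later
be adjusted to fractional perfect matchings.

\medskip\noindent\emph{States.} Orient the circuits of $F$. Each link
receives a \emph{state} in $\mathbb Z_{12}$. If a segment with $k$
vertices is entered by a link in state $\sigma$ and left by a link in
state $\sigma'$, then its \emph{increment} $\sigma'-\sigma-6k$ is
required to lie in $\{-1,0,1\}$. The anchors receive independent
uniform states. The states inside each stretch are then chosen
uniformly among all valid possibilities, by means of the variable of
the stretch. Valid possibilities exist because six increments can
produce any residue. The resulting distribution is invariant under
adding a constant to all states. Hence the state of any given link is
uniform and independent of the increments.

Define $h\colon\mathbb Z_{12}\to\{0,\frac12,1\}$ by
$$h(0)=h(6)=\tfrac12,\qquad h(1)=\dots=h(5)=1,\qquad
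h(7)=\dots=h(11)=0,$$
so that $h(\sigma+6)=1-h(\sigma)$. For a link $e$ in state $\sigma$
put $\phi_i(e)=h(\sigma-4i)$; its mean is $\frac12$. With respect to
the index $i$, a segment is called \emph{rigid}, a \emph{gate}, or
\emph{free} according as none, one, or both of its links have value
$\frac12$.

The increment condition ensures that on a rigid segment the values of
the two links extend to an alternating sequence of zeros and ones.
This defines $\phi_i$ inside rigid segments. Inside the other segments
we temporarily put $\phi_i=0$. The point of the construction is the
following property:
\begin{equation}\label{eq:cover}
\text{every segment is rigid for two indices with complementary
values.}
\end{equation}
Indeed, $\sigma$ and $\sigma'-6k$ both lie in $\{t-1,t,t+1\}$ for some
even $t$. Two of the residues $t-4i$ are $4$ and $8$, or else $2$ and
$10$. The function $h$ equals $1$ within distance one of $2$ and $4$,
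and it equals $0$ within distance one of $8$ and $10$.

Two consecutive segments both have increment zero with probability at
least $c$, because at least six further segments remain in each
stretch. Segments joined by a chord are independent. There is
therefore an absolute constant $p_0>0$ such that, for each $i$,
\begin{equation}\label{eq:free}
\text{two adjacent segments are both free with probability at least }
p_0 .
\end{equation}

\medskip\noindent\emph{Chords.} Fix $i$. In a gate, consider the end
vertex whose link has an integer value. The \emph{active side} of the
gate is the side containing this vertex if the value is $0$, and the
other side if the value is $1$. For a vertex $a$ on a side $A$ of a
segment put
$$m(a)=\begin{cases}
\ell/(2|A|)&\text{if the segment is a gate with active side }A,\\
\kappa_A&\text{if the segment is free},\\
0&\text{otherwise},\end{cases}$$
where the number $\kappa_A$ is chosen so that $\E\,m(a)=1$. Adding $6$
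to all states exchanges the active and the inactive side of a gate, so
both sides are active with the same probability, which is at most
$\frac12$. Since $\frac14\le\ell/(2|A|)\le\frac12$, it follows that
$\frac34\le\kappa_A\le1/p_0$, and that the numbers $\kappa_A$ of the
two sides of a segment differ by $O(1/\ell)$. Denote by $a^*$ the
vertex matched to $a$ by $P$, and put
$$\phi_i(aa^*)=m(a)m(a^*)/\ell .$$
Every chord has mean value $1/\ell$.

\medskip\noindent\emph{Freezing.} If $\chi$ has monochromatic edges,
in which case $G'=G$, we fix a few of the variables. The numbers
$\kappa_A$ are not changed. A stretch is \emph{frozen} if one of its
segments contains an end of a monochromatic edge. A maximal run of
frozen stretches, together with its anchors, is a path
$Q=a_0a_1\dots a_r$ in $F$. We give its first anchor state $1$ or $7$,
and we set all its increments to zero. All states on $Q$ are then odd,
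so its segments are rigid for all three indices. The sum
$$\sum_{aa'\in E(Q)}\bigl(\tfrac12-\phi_i(aa')\bigr)
\bigl(\chi(a)+\chi(a')\bigr)
=\bigl(\tfrac12-\phi_i(a_0a_1)\bigr)
\bigl(\chi(a_0)-(-1)^r\chi(a_r)\bigr)$$
equals $0$ or $\pm1$ according as $Q$ has an even or an odd number of
monochromatic edges. Exchanging the states $1$ and $7$ reverses its
sign, and changing $i$ multiplies it by a sign independent of $Q$.

The number of monochromatic edges of $F$ is even, because $n$ is even
and every circuit has an even number of bichromatic edges. We can
therefore choose the first states of the runs so that
\begin{equation}\label{eq:balance}
\sum_{aa'\in F}\bigl(\tfrac12-\phi_i(aa')\bigr)
\bigl(\chi(a)+\chi(a')\bigr)=0\qquad\text{for }i=0,1,2 .
\end{equation}
The variables of the frozen stretches and of their anchors are now
constants, and from here on probabilities refer to this modified
distribution. A node is \emph{exceptional} if one of its variables has
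been fixed. There are at most $96K$ exceptional nodes, and the joint
distribution at the other nodes is unchanged. Note that a non-rigid
segment contains no end of a monochromatic edge.

\medskip

We now turn the three random functions into perfect matchings.

\begin{proposition}\label{prop:complete}
For every $K\ge0$ there are integers $\ell=\ell(K)$ and $g$ such that,
if $G$ is $(K,\ell)$-admissible, then $F$ is contained in the union of
three perfect matchings of $G$.
\end{proposition}

\begin{proof}
We choose a small $\varepsilon>0$, then $\ell$ large in terms of
$\varepsilon$ and $K$, and finally $g$. Put $\rho=\ell^{-1/3}$ and
lift the construction to $G'$. For each index $i$, write $\phi=\phi_i$
and let $I$ be the set of free nodes of $J$. For a function $f$ on the
nodes, let $\bar f(u)$ be the mean of $f$ over $N(u)$.

\medskip\noindent\emph{Step 1: choice of the outcome.} Let $B_u$ be
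the event that, for some index $i$, some side $A$ of the segment $u$
violates one of the following conditions.
\begin{itemize}
\item[(L1)] $\bigl|\sum_{a\in A\cap R}(m(a^*)-1)\bigr|\le\ell^{2/3}$
 for every subpath $R$ of $u$.
\item[(L2)] For at least $p_0\ell/2$ vertices $a\in A$, the vertex
 $a^*$ lies in a free segment.
\end{itemize}
By (F3), the vertices $a^*$ lie in pairwise unrelated nodes, and at
most $96K$ of these are exceptional. Hoeffding's inequality gives
$\Prob(B_u)\le C\ell^2\exp(-c\ell^{1/3})\le\exp(-\ell^{1/4})$.

For each index we use two tests. The first has
$\eta_x=\mathbf1[x\in I]$ and
$\zeta_{uv}=\mathbf1[u,v\in I]-\Prob(u,v\in I)$. Its value is
$$T_1(f)=\sum_{uv\in E(J)}w_{uv}\zeta_{uv}\,d'_f(u,v),$$
where $d'_f$ is defined like $d_f$, but with $x$ and $y$ restricted to
$I$.

The second test has $\eta_x=1$. Call an edge of $J$ \emph{ordinary} if
neither end is exceptional. For an ordinary edge $e=aa'$ with
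$a\in u$ and $a'\in v$ put
$$\zeta_{uv}=c_0\,\chi(a)\,\bigl(\E\phi(e)-\phi(e)\bigr)\,
\frac{\ell^2}{w_e|N(u)||N(v)|},$$
where the absolute constant $c_0>0$ makes $|\zeta_{uv}|\le1$. On the
other arcs put $\zeta_{uv}=0$. Since $\zeta_{vu}=-\zeta_{uv}$, the
value of this test is
$$T_2(f)=c_0\sum_{e\text{ ordinary}}\chi(a)
\bigl(\E\phi(e)-\phi(e)\bigr)\bigl(\bar f(u)-\bar f(v)\bigr).$$

Fix an outcome provided by Theorem~\ref{thm:sampling} for these six
tests. In the rest of the proof each index is treated separately.

\medskip\noindent\emph{Step 2: the imbalance is small on every cut.}
Define the \emph{imbalance} of a node $u$ as
$$b(u)=\sum_{a\in u}\chi(a)\bigl(1-\phi(\partial\{a\})\bigr).$$
A rigid segment has imbalance $0$. If $u$ is free, then (L1) gives
\begin{equation}\label{eq:partial}
\sum_{a\in R}\chi(a)\phi(aa^*)=O(\rho)\qquad
\text{for every subpath $R$ of $u$,}
\end{equation}
and for $R=u$ this sum equals $-b(u)$. If $u$ is a gate and $s$ is the
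total value of its chords, then $b(u)=\pm(\frac12-s)$, and
$s=\frac12+O(\rho)$ by (L1). Thus $b(u)=O(\rho)$ at every node.

We claim that
\begin{equation}\label{eq:flux}
\Bigl|\sum_u b(u)f(u)\Bigr|\le C\varepsilon\|f\|\qquad
\text{for every }f .
\end{equation}
Regard $f$ as a function on $V(G')$ which is constant on segments. For
any fractional perfect matching $\psi$ of $G'$ we have
\begin{equation}\label{eq:identity}
\sum_u b(u)f(u)=\sum_{aa'\in E(G')}\bigl(\psi(aa')-\phi(aa')\bigr)
\bigl(\chi(a)f(a)+\chi(a')f(a')\bigr).
\end{equation}
First take $f=1$, with $\psi=0$ on chords and $\psi=\frac12$
elsewhere. Only monochromatic edges contribute, and monochromatic
chords have value $0$. Hence $\sum b(u)=0$ by (\ref{eq:balance}). In
proving (\ref{eq:flux}) we may therefore add a constant to $f$ and
assume that $\bar f$ vanishes somewhere. Then $|\bar f|\le C\|f\|/\ell$
everywhere, by (\ref{eq:pair}).

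Since $\sum_u|f(u)-\bar f(u)|\le\|f\|$, replacing $f$ with $\bar f$
changes the sum in (\ref{eq:flux}) by $O(\rho)\|f\|$. Apply
(\ref{eq:identity}) to $\bar f$, with $\psi=1/\ell$ on chords and
$\psi=\frac12(1-1/\ell)$ elsewhere. The edges fall into three groups.
\begin{itemize}
\item Bichromatic edges inside segments contribute nothing.
\item On the monochromatic edges and the non-ordinary edges of $J$,
 the numbers $|\psi-\phi|$ sum to $O(K)$. These edges contribute
 $O(K/\ell)\|f\|$.
\item On ordinary edges, $\psi-\E\phi$ equals $0$ for chords and
 $-1/(2\ell)$ for links. By (\ref{eq:smooth}), these edges contribute
 $T_2(f)/c_0+O(1/\ell)\|f\|$.
\end{itemize}
This proves (\ref{eq:flux}).

Next we remove the imbalance of the gates. For each gate, change the
values of the chords from its active side to free segments, all by the
same amount, so that the total value of its chords becomes $\frac12$.
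By (L2), each value changes by $O(\rho/\ell)$. Hence
(\ref{eq:partial}) and (\ref{eq:flux}) remain valid, and every nonzero
chord still has value at least $c/\ell$. Now $b$ vanishes outside~$I$.

\medskip\noindent\emph{Step 3: the free nodes have a share of every
cut.} Let $\|\cdot\|_I$ refer to the weighted subgraph $J[I]$. We
claim that
\begin{equation}\label{eq:extend}
\text{every function $f$ on $I$ extends to $V(J)$ so that }
\|f\|\le C\|f\|_I .
\end{equation}
Let $\tilde f(u)$ be the mean of $f$ over $N(u)\cap I$, a set of at
least $p_0\ell$ nodes by (L2). Put $f(u)=\tilde f(u)$ for $u\notin I$.
Then $\sum_u|f(u)-\tilde f(u)|\le C\|f\|_I$ and
$|\tilde f(u)-\tilde f(v)|\le Cd'_f(u,v)$, whence
$$\|f\|\le C\|f\|_I+C\sum_{uv\in E(J)}w_{uv}\,d'_f(u,v).$$
By (\ref{eq:pair}), the non-ordinary edges contribute
$O(K/\ell)\|f\|$ to the last sum. For the ordinary edges,
(\ref{eq:free}) gives
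$$p_0\sum_{uv\text{ ordinary}}w_{uv}\,d'_f(u,v)\le
\sum_{uv\in E(J[I])}w_{uv}\,d'_f(u,v)-T_1(f)
\le C\|f\|_I+\varepsilon\|f\| .$$
The last inequality uses the argument for (\ref{eq:smooth}) inside
$J[I]$. Therefore
$\|f\|\le C\|f\|_I+C(\varepsilon+K/\ell)\|f\|$, which implies
(\ref{eq:extend}).

\medskip\noindent\emph{Step 4: a fractional perfect matching.} By
(\ref{eq:flux}) and (\ref{eq:extend}), every function $f$ on $I$
satisfies $\sum_{u\in I}b(u)f(u)\le C\varepsilon\|f\|_I$.
Theorem~\ref{thm:gale} provides a flow in $J[I]$ with net outflow $b$
which carries at most $C\varepsilon w_e$ through each edge $e$. For an
edge $e=aa'$ of $J[I]$, add to $\phi(e)$ the flow from the node of $a$
to the node of $a'$, multiplied by $\chi(a)$. This is well defined
because $\chi(a')=-\chi(a)$, and it makes all imbalances zero. Since
$\varepsilon$ is small, the chords of $J[I]$ now have value at least
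$1/(2\ell)$, the links at free segments have value in $[0.4,0.6]$, and
the sums in (\ref{eq:partial}) have absolute value at most $0.1$.

It remains to define $\phi$ inside a non-rigid segment
$a_1\dots a_k$. If the segment is a gate, let $a_1$ be the end whose
link has an integer value. For $j=1,\dots,k-1$ in turn, choose
$\phi(a_ja_{j+1})$ so that the values at $a_j$ sum to $1$. Because the
imbalance is zero, the values at $a_k$ then sum to $1$ as well. In a
free segment all the new values lie in $[0.3,0.7]$. In a gate they are
alternately $s_j$ and $1-s_j$, where $s_j\in[0,\frac12]$ is the total
value of the chords at $a_1,\dots,a_j$.

We have obtained a fractional perfect matching of $G'$. If $G'$ is the
double cover, give each edge of $G$ the mean of the values of its two
lifts, which are either both zero or both positive. In either case we
arrive at a fractional perfect matching $\phi$ of $G$ which obeys the
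bounds above and has all nonzero values at least $c/\ell$. No edge
incident with a rigid segment has changed its value.

\medskip\noindent\emph{Step 5: odd cuts.} Suppose that
$\phi(\partial S)<1$ for a set $S\subseteq V(G)$ of odd size. Call an
edge \emph{positive} if its value is nonzero. If the positive edges
inside $S$ formed a bipartite graph, its two colour classes would have
different sizes, forcing $\phi(\partial S)\ge1$. Hence $S$ contains a
circuit of positive edges. This circuit meets at least $g/(4\ell)$
segments. None of them is rigid, because a vertex of a rigid segment
is incident with only one positive edge.

The cut $\partial S$ has $O(\ell)$ positive edges, so all but
$O(\ell)$ of these segments are incident with none of them. Consider
such a segment. If it is free, then it lies in $S$. If it is a gate,
let $j$ be the first index with $s_j>0$. Each vertex before $a_j$ is
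incident with only one positive edge, while the path $a_j\dots a_k$
consists of positive edges. This path meets the circuit, so it lies in
$S$, and by (L2) a positive chord joins it to a free segment meeting
$S$. A segment is incident with at most $4\ell$ chords and $g$ is
large, so at least $\ell+3$ free segments meet $S$. The same holds for
the complement of $S$, whose size is also odd.

At most three free segments meet both $S$ and its complement, since
their inner edges have value at least $0.3$. Define $f$ on $I$ by
letting $f(u)=1$ if the segment of $G$ corresponding to $u$ lies in
$S$, and $f(u)=0$ otherwise. Each of the two values is taken at least
$\ell$ times. By (F2) and (\ref{eq:level}), every extension of $f$ has
$\|f\|\ge\ell$. On the other hand, each edge $e$ between free segments
has $w_e\le\frac52\phi(e)$. Allowing for two lifts and for the three
divided segments, we get
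$$\|f\|_I\le2\bigl(\tfrac52\phi(\partial S)+3\cdot6\bigr)<41 .$$
For large $\ell$ this contradicts (\ref{eq:extend}).

By Theorem~\ref{thm:edmonds}, for each $i$ there is a perfect matching
of $G$ containing every edge on which $\phi_i$ equals $1$. By
(\ref{eq:cover}), these three perfect matchings cover~$F$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $\alpha>1$ there is an integer $g$ such that every
$\alpha$-thick cubic graph $G$ of girth at least $g$ has
$\pi(G)\le4$. Moreover, for each perfect matching $P$ of $G$ there are
three perfect matchings which together with $P$ cover all edges
of~$G$.
\end{theorem}

\begin{proof}
Take $\ell_0=\ell(0)$ from Proposition~\ref{prop:complete} and put
$K=\ell_0^2+6\cdot2^{\ell_0^2}$. If $G$ can be made bipartite by
deleting at most $K$ edges, then it is $(K,\ell(K))$-admissible.
Otherwise it is $(0,\ell_0)$-admissible by
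Proposition~\ref{prop:frame}. For $g$ large enough for both cases,
Proposition~\ref{prop:complete} covers $G-P$ with three perfect
matchings.

Finally, $G$ does have a perfect matching. Each side of a bridge would
contain a circuit, and hence at least $g$ vertices, contradicting
thickness. Thus $G$ is bridgeless and Petersen's theorem applies.
\end{proof}

\begin{remark}{\rm
Large girth alone does not imply $\pi\le4$. Let $B$ be a connected
bipartite cubic graph of large girth, and replace each vertex of the
Petersen graph with a copy of $B-v$. The result is a bridgeless cubic
graph of large girth. Counting the colour classes of $B-v$ shows that
every perfect matching uses exactly one of the three edges leaving
each copy. A covering with four perfect matchings would thus induce
one of the Petersen graph, which is impossible.}
\end{remark}

\section{Vertex-transitive graphs}\label{sec:vt}

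In this section we show that for vertex-transitive graphs the
assumption of thickness can be dropped. The reason is that a narrow
bottleneck forces such a graph to resemble a ring, and these rings are
$3$-edge-colourable.

We use three known results. Let $G$ be a connected vertex-transitive
graph, let $A$ be a set of at most half of its vertices which induces
a connected subgraph, and let $k$ be the number of vertices outside
$A$ with a neighbour in $A$.
\begin{itemize}
\item[(i)] Babai and Szegedy \cite{BS} proved that
 $|A|\le k(\operatorname{diam}G+1)$.
\item[(ii)] DeVos and Mohar \cite{DM} proved that if
 $\operatorname{diam}G\ge31(k+1)^2$, then either $|A|\le2k^3+k^2$, or
 $V(G)$ has a partition into blocks of a common size at most $k/2$,
 arranged in a circuit, such that every automorphism of $G$ permutes
 the blocks and preserves this circuit.
\item[(iii)] Poto\v cnik \cite{P} proved that every connected cubic
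 graph with a solvable vertex-transitive group of automorphisms is
 $3$-edge-colourable, unless it is the Petersen graph.
\end{itemize}

\begin{proposition}\label{prop:ring}
Let $G$ be a connected vertex-transitive cubic graph which is not
$3$-edge-colourable. Then $|\partial X|\ge\frac15|X|^{1/3}$ for every
set $X$ of at most half of its vertices.
\end{proposition}

\begin{proof}
Suppose not. The cube root is subadditive, so there is a violating set
$A$ which induces a connected subgraph. With $k$ as above we have
$|A|>125k^3$. By (i), $\operatorname{diam}G\ge125k^2\ge31(k+1)^2$. By
(ii), $G$ has an invariant circuit of blocks, and there are more than
ten blocks. Let $\Gamma$ be the automorphism group of $G$ and let
$\Delta$ be the kernel of its action on the blocks. Then
$\Gamma/\Delta$ embeds in a dihedral group and is therefore solvable.
It permutes the orbits of $\Delta$ transitively, and there are more
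than ten of these.

All orbits have the same size. Hence the number of neighbours that a
vertex of an orbit $O$ has in an orbit $O'$ is symmetric in $O$ and
$O'$. No vertex has three neighbours in one orbit, or two in its own
orbit, for then there would be at most two orbits. By transitivity,
one of the following three cases occurs at all vertices.

If each vertex has two neighbours in one orbit other than its own,
then the corresponding edges form a $2$-factor whose circuits
alternate between two orbits. These circuits are even, so $G$ is
$3$-edge-colourable.

If each vertex has one neighbour in its own orbit and one in each of
two other orbits, then the orbits form a circuit. Colour the edges of
this circuit properly with three colours, lift the colouring to $G$,
and give the edges inside each orbit the colour missing there.

Otherwise $G$ covers a connected simple cubic graph with more than ten
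vertices, on which $\Gamma/\Delta$ acts transitively. By (iii), this
graph has a $3$-edge-colouring, which lifts to $G$. Each case
contradicts our assumption.
\end{proof}

\begin{theorem}\label{thm:vt}
There is an integer $g_0$ such that every vertex-transitive cubic
graph of girth at least $g_0$ has $\pi\le4$.
\end{theorem}

\begin{proof}
We may assume that the graph is connected and not
$3$-edge-colourable. Let $X$ be a nonempty set of at most half of its
vertices. If $|X|<g_0$, then $X$ induces a forest, and so
$|\partial X|\ge|X|+2\ge(\log|X|)^2$. If $|X|\ge g_0$ and $g_0$ is
large, then Proposition~\ref{prop:ring} gives
$|\partial X|\ge\frac15|X|^{1/3}\ge(\log|X|)^2$. The graph is thus
$2$-thick, and Theorem~\ref{thm:main} applies.
\end{proof}

Combining our theorems with the results of \cite{HLZ,St} quoted in the
introduction, we obtain the following.

\begin{corollary}
Let $G$ be a cubic graph of sufficiently large girth which is
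$\alpha$-thick or vertex-transitive. Then $G$ satisfies Berge's
conjecture, and its shortest cycle cover has length exactly
$\frac43|E(G)|$.
\end{corollary}

A conjecture of Jaeger and Swart \cite{JS} predicts that the graphs in
Theorem~\ref{thm:main} are even $3$-edge-colourable. Our method does
not give this, since the spare matching is what allows the other two
to be prescribed on a segment. The exponent $\alpha>1$ is needed to
make the series in Proposition~\ref{prop:bonds} converge. We leave
open whether any growth of the cuts is necessary.

\begin{problem}
Is there an integer $k$ such that every cyclically $k$-edge-connected
cubic graph has $\pi\le4$? If so, can one of the four perfect
matchings always be prescribed?
\end{problem}

\end{document}
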